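# Sharp stability and asymptotic stability of the peaked solitary waves of the KdV and BBM equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Liao proposed two kinds of peaked solitary waves as weak solutions of the KdV, modified KdV, BBM and Boussinesq equations, and left their stability open. These waves are not weak solutions: each needs a point force travelling with its crest. For the forced KdV, modified KdV and BBM equations we determine exactly which of them are stable. A wave is stable in $H^1$ if and only if its modulus has positive second derivative up to the corner. All the others, including the borderline wave, are nonlinearly unstable. Our main result is that the stable waves are asymptotically stable under small $H^1$ perturbations, with no assumption of symmetry or extra decay. For BBM we assume here that the elevation is at least $-1$. This proves a strong form of Malomed's conjecture on the lower cusped wave.*

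**Key Words** Peaked solitary waves, point force, asymptotic stability, nonlinear instability, virial estimate

## 1. Introduction

The classical models of Russell's solitary wave, namely the Boussinesq, Korteweg–de Vries (KdV) and Benjamin–Bona–Mahony (BBM) equations, give it a rounded crest. The Camassa–Holm equation [1] also carries waves with a corner, and these are stable [2]. Liao [3] built peaked profiles for the classical models by reflecting a tail of a travelling wave. He argued from a jump condition that they are weak solutions, and named both a careful check of this claim and the question of stability as work to be done.

The check fails, because the corner leaves a Dirac mass in the flux. The profiles are instead exact solutions of equations with a moving point force, the usual model of a narrow pressure patch or bump [4]. In that setting Miles [5] had already found the cusped KdV wave. A weak positive force carries two such waves. Malomed [6] conjectured that the lower one is stable, and Shen, Manohar and Gong [7] confirmed this numerically. Camassa and Wu [8] and Chardard et al. [9] studied forced steady waves by computation and by sufficient conditions for Lyapunov stability. Similar profiles with a different, unforced, junction condition are unstable [10].

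We prove the following dichotomy for a peaked wave with speed $c$ and elevation $\phi(0)$ at the corner.

| Forced equation | Stable if and only if |
|---|---|
| KdV | $\phi(0)<c/3$ |
| focusing modified KdV | $\phi(0)^2<c/2$ |
| defocusing modified KdV | always |
| BBM | $\phi(0)<2(c-1)$ |

Throughout the stable range, with $\phi(0)\ge-1$ for BBM, a perturbed wave sheds the perturbation and returns to its original shape. The precise statements are Theorems 1–3. Lyapunov stability comes from the standard energy method, for which we claim no novelty. We know of no earlier proof of asymptotic stability or of nonlinear instability for these waves.

The use of virial and monotonicity estimates comes from the theory of smooth solitons, due to Martel and Merle [11] for KdV and El Dika [12] for BBM. Martel [13] built a virial weight from the profile for a dual problem. Recent results cover smooth solitons of generalized BBM equations [14] and kinks of generalized KdV equations [15]. All of these concern smooth waves of unforced equations. Our new tool is a weight, adapted to the corner, whose virial form is coercive on the whole stable range with no orthogonality conditions. The instability proof is a time-averaged variant of the argument of Bona, Souganidis and Strauss [16].

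## 2. Peaked solitary waves of the KdV equation

Consider
$$\zeta_t+[\zeta_{xx}+f(\zeta)]_x=0,\qquad f(\zeta)=3\zeta^2. \tag{1}$$
We keep the letter $f$ so that the proofs can be reused for other polynomials with $f(0)=f'(0)=0$. Put $\xi=x-ct$ and $\kappa=\sqrt c$, with $c>0$. Except on $f$, primes denote $\xi$-derivatives. The symbols $\lesssim$ and $\asymp$ denote one-sided and two-sided bounds with constants independent of time and of the perturbation.

The waves of the first and second kind in [3] are
$$\phi=\frac c2\operatorname{sech}^2\Big(\frac\kappa2|\xi|+\alpha\Big),\qquad \phi=-\frac c2\operatorname{csch}^2\Big(\frac\kappa2|\xi|+\beta\Big),\qquad \alpha,\beta>0. \tag{2}$$

**The jump condition.** Both profiles satisfy $\phi''=c\phi-f(\phi)$ for $\xi\ne0$, while $\phi'$ jumps at $0$. As distributions,
$$-\phi''+c\phi-f(\phi)=P\delta,\qquad P=-2\phi'(0^+)\ne0. \tag{3}$$
The flux in (1) is therefore $c\zeta-P\delta(x-ct)$. For a test function $\varphi$ we get
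$$\int_0^\infty\!\!\int\big[\zeta\varphi_t+(\zeta_{xx}+f(\zeta))\varphi_x\big]dx\,dt+\int\zeta\varphi\big|_{t=0}\,dx=-P\int_0^\infty\varphi_x(ct,t)\,dt, \tag{4}$$
whereas a weak solution must give zero. No other peaked profile can do better. A locally bounded travelling wave of (1) satisfies $\phi''=c\phi-f(\phi)+\text{const}$ in distributions, and so is smooth.

The Rankine–Hugoniot quotient used in [3] is $0/0$ here. Evaluating it by l'Hôpital's rule only reproduces the differential equation on each flank, and misses the Dirac mass. The equation that the waves (2) do solve is
$$\zeta_t+[\zeta_{xx}+f(\zeta)+P\delta(x-ct)]_x=0. \tag{5}$$
With $\tau=\tanh\alpha$ or $\tau=\coth\beta$, we have $\phi(0)=\frac c2(1-\tau^2)$ and $P=c^{3/2}\tau(1-\tau^2)$. Each $P<0$ thus gives one wave of the second kind. Each $0<P<2(c/3)^{3/2}$ gives two waves of the first kind, one lower and one higher than $c/3$.

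**The perturbation equation.** Fix a wave and its force. Let $\rho=|\phi'|$, extended continuously to $\xi=0$. This function is even and positive, with $\rho\asymp e^{-\kappa|\xi|}$ and $|\phi|+|\rho'|\lesssim\rho$. Put $q=c-f'(\phi)$ and $L=-\partial_\xi^2+q$. Differentiating (3) on each flank gives
$$L\rho=2\nu\rho(0)\,\delta,\qquad \nu=-\rho'(0^+)/\rho(0). \tag{6}$$
For $\xi>0$,
$$-\rho'=|\phi|''=|\phi|\,(c-3\phi). \tag{7}$$
We call the wave *convex* if $\nu>0$, which means $\phi(0)<c/3$. In that case $-\rho'\asymp\rho$ on $\xi>0$.

Writing $\zeta=\phi(\xi)+v(\xi,t)$ in (5) removes the force:
$$v_t=(Lv-R)',\qquad R=f(\phi+v)-f(\phi)-f'(\phi)v. \tag{8}$$
Let $F$ be the primitive of $f$, and $\mathcal R$ the primitive of $R$ in $v$, both vanishing at zero. The energy is
$$\mathcal E(u)=\int\Big(\frac12u'^2+\frac c2u^2-F(u)\Big)-Pu(0),$$
and we set
$$S(v)=\mathcal E(\phi+v)-\mathcal E(\phi)=\frac12\langle Lv,v\rangle-\int\mathcal R .$$
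A *solution* with datum $v_0$ is a weakly continuous $H^1$-valued function that satisfies (8) in distributions and obeys $S(v(t))\le S(v_0)$. Our results hold for every solution, so uniqueness is not needed.

Let $\psi,\psi',\psi''$ be bounded. Multiplying (8) by $2\psi v$ gives the virial identity
$$\frac d{dt}\int\psi v^2=-Q_\psi(v)+E_\psi(v),\qquad Q_\psi(v)=\int\big[3\psi'v'^2+2\psi''vv'+(\psi'q-\psi q')v^2\big], \tag{9}$$
where
$$E_\psi=2\int\psi'(vR-\mathcal R)-2\int\psi\phi'\big(R-\tfrac12f''(\phi)v^2\big).$$
The computation is justified by mollifying in $\xi$, because $q$ is Lipschitz and hence $v_t+v'''\in L^\infty_{\rm loc}(L^2)$. For $\|v\|_\infty\le1$,
$$|E_\psi|\lesssim\|v\|_\infty\int(|\psi'|+|\psi|\rho)\,v^2. \tag{10}$$
The choice $\psi=1$ gives the balance law $\frac d{dt}\|v\|_2^2=-2\int\phi'R$. It shows that every solution is strongly continuous in $L^2$, and therefore in $L^\infty$.

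To construct solutions, project (8) onto frequencies in $[-n,n]$. The resulting ordinary differential equation in $L^2$ conserves $S$ and obeys the same balance law. In the unit ball of $H^1$ we have $\frac d{dt}\|v\|_2^2\lesssim\|v\|_2^2$ and $\|v\|_{H^1}^2\le2S+C\|v\|_2^2$. Hence there is $r_0>0$ such that, for $\|v_0\|_{H^1}\le r_0$, the approximations stay in the unit ball for $0\le t\le1$.

Their time derivatives are bounded in $H^{-2}$. A subsequence therefore converges locally uniformly, and weakly in $H^1$ at each time, to a weakly continuous function satisfying (8). Since $\phi'$ decays, the balance law shows that the $L^2$ norms converge too. The convergence is thus strong in $L^2$, and lower semicontinuity gives $S(v(t))\le S(v_0)$. By restarting, a solution can be continued for as long as it stays in the ball of radius $r_0$.

**The energy.** Integration by parts on each half-line gives, for $\lambda>0$, Hardy's inequality
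$$\int e^{-\lambda|\xi|}w^2\le\frac4\lambda w(0)^2+\frac4{\lambda^2}\int e^{-\lambda|\xi|}w'^2. \tag{11}$$
Put $a=v(0)/\rho(0)$ and $D(v)=\int\rho^2[(v/\rho)']^2$. By (6), $\langle Lv,v\rangle=D(v)+2\nu v(0)^2$. Applying (11) to $v/\rho-a$ with $\lambda=2\kappa$, we obtain
$$2S(v)=D(v)+2\nu\rho(0)^2a^2+O(\|v\|_\infty\|v\|_2^2),\qquad D(v)\gtrsim\|v-a\rho\|_{H^1}^2. \tag{12}$$
If $\nu>0$, then $S(v)\asymp\|v\|_{H^1}^2$ while $\|v\|_\infty$ is small. By continuity of $\|v\|_\infty$, small data then give global solutions, and all of them satisfy
$$\sup_{t\ge0}\|v(t)\|_{H^1}\lesssim\|v_0\|_{H^1}. \tag{13}$$

**Instability when $\nu\le0$.** There are arbitrarily small data $v_0=a\rho$ with $S(v_0)<0$. For $\nu<0$ this follows from (12). For $\nu=0$ it follows from
$$S(a\rho)=-\tfrac13Ba^3+O(a^4),\qquad B=\tfrac12\int f''(\phi)\rho^3\neq0 .$$

Suppose a solution with such a datum satisfies $\|v(t)\|_{H^1}\le r_1$ for all $t\ge0$, where $r_1\le r_0$ is small and independent of $v_0$. Since $S(v)<0$, (12) gives
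$$\|v-a\rho\|_{H^1}^2\lesssim|\nu|a^2+\|v\|_{H^1}^3,$$
and hence $\|v\|_{H^1}\lesssim|a|$. Also $\|v\|^2_{H^1}\gtrsim|S(v)|\ge|S(v_0)|$. So the continuous function $a(t)$ keeps its sign and stays away from zero. By (6),
$$\langle Lv-R,\rho\rangle=\begin{cases}2\nu\rho(0)^2a+O(a^2),&\nu<0,\\ -Ba^2+O(|a|^{5/2}),&\nu=0.\end{cases}$$
This quantity also keeps its sign and stays away from zero.

On the other hand, the averages $m_T=T^{-1}\int_0^T(Lv-R)\,dt$ are bounded in $H^{-1}$, and $m_T'=(v(T)-v_0)/T\to0$. Every weak limit of $m_T$ is a constant belonging to $H^{-1}$, so it is zero. Thus $\langle m_T,\rho\rangle\to0$, a contradiction.

The wave does not merely slide away from the force. Indeed,
$$\mathcal E(\phi(\cdot-y))-\mathcal E(\phi)=P[\phi(0)-\phi(y)]$$
is positive for $y\neq0$ and increases with $|y|$, and $\mathcal E$ is Lipschitz on bounded sets. So a function with energy below $\mathcal E(\phi)$ that is close enough to a translate of $\phi$ lies within $r_1$ of $\phi$ itself.

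**A coercive weight when $\nu>0$.** For small $\epsilon>0$ define
$$M(\xi)=\int_0^\xi\rho,\qquad \eta=\rho+\epsilon|M|,\qquad \psi=M/\eta. \tag{14}$$
Then
$$W:=\psi'\eta^2=\rho^2-M\rho'$$
is independent of $\epsilon$, and convexity gives $W\asymp\rho$.

On $\xi>0$ we have $L\rho=0$ and $(LM)'=q'M$. Expanding the derivatives therefore gives
$$-3(\psi'\eta')'+(\psi'q-\psi q'-\psi''')\eta=L[(\psi\eta)']-\psi(L\eta)'=-\epsilon\psi q'M .$$
Take $v=\eta w$ with compact support, and write
$$3\psi'v'^2+2\psi''vv'=3Ww'^2+3\psi'\eta'(\eta w^2)'+\psi''(\eta^2w^2)' .$$
Integrating the last two terms by parts on $\xi>0$ produces the boundary term $-(3\psi'\eta'+\psi''\eta)\eta w^2$ at $0^+$. At that point
$$\psi'=1,\qquad \eta'=(\epsilon-\nu)\rho(0),\qquad \psi''\eta+2\psi'\eta'=M''=-\nu\rho(0).$$
The contribution of $\xi>0$ to $Q_\psi(v)$ is thus exactly
$$\int_0^\infty\big(3Ww'^2-\epsilon q'M^2w^2\big)\,d\xi+(2\nu-\epsilon)\,v(0)^2. \tag{15}$$
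The other half-line follows by reflection.

Since $|q'|M^2\lesssim\rho$, inequality (11) with $\lambda=\kappa$ absorbs the term in $\epsilon q'$ when $\epsilon$ is small. This gives $Q_\psi(v)\gtrsim\int\rho(w^2+w'^2)$. Now fix such an $\epsilon$. Then $\eta\asymp1$ and $\psi'\asymp\rho$, while $\psi$ and $\psi''$ are bounded. By density,
$$Q_\psi(v)\gtrsim\int\rho\,(v^2+v'^2)\qquad\text{for all }v\in H^1. \tag{16}$$
For small data, (10) and (13) show that $Q_\psi$ absorbs $E_\psi$. Integrating (9) in time yields
$$\int_0^\infty\!\!\int e^{-\kappa|\xi|}(v^2+v'^2)\,d\xi\,dt\lesssim\|v_0\|_{H^1}^2. \tag{17}$$

**Convergence.** Given $0<\theta<c$, choose $\theta_1$ and $\sigma>0$ with $\theta<\theta_1<c-4\sigma^2$. Let $\Psi=1+\tanh\sigma(\xi-y)$, so that $|\Psi'''|\le4\sigma^2\Psi'$. For small data, uniformly in $y$,
$$-Q_\Psi+E_\Psi\le-\theta_1\int\Psi'v^2+C\int\rho v^2. \tag{18}$$
Let the centre move according to $y(t)=-\theta T+\theta_1(T-t)$. This adds $\theta_1\int\Psi'v^2$ to the right side of (9). Integration over $[t_0,T]$ gives
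$$\int_{\xi>-\theta T}v(T)^2\le\int\big[1+\tanh\sigma(\xi-y(t_0))\big]v(t_0)^2+C\int_{t_0}^\infty\!\!\int\rho v^2 .$$
As $T\to\infty$ we have $y(t_0)\to+\infty$, so the first term tends to zero. By (17), the second tends to zero as $t_0\to\infty$. Interpolation with (13) gives uniform convergence as well. We have proved the following.

**Theorem 1.** *Neither wave in (2) is a weak solution of (1). Each solves (5), with $P$ given by (3), and has the following behaviour under that equation.*

*(a) Let the wave be convex, that is, $\phi(0)<c/3$, and let $0<\theta<c$. If $\|v_0\|_{H^1}$ is small enough, a global solution exists. Every such solution satisfies (13), (17) and*
$$\|v(t)\|_{L^2(\xi>-\theta t)}+\|v(t)\|_{L^\infty(\xi>-\theta t)}\to0\qquad(t\to\infty).$$

*(b) If the wave is not convex, there exist $r>0$ and initial data arbitrarily close to $\phi$ in $H^1$ from which no solution stays, for all $t\ge0$, within $H^1$-distance $r$ of the translates of $\phi$.*

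## 3. Peaked solitary waves of the modified KdV equation

For $f=2\zeta^3$ and $f=-2\zeta^3$ respectively, the single-crested waves of [3] are, after a shift of the parameter,
$$\phi=\pm\sqrt c\operatorname{sech}(\kappa|\xi|+\alpha),\qquad \phi=\pm\sqrt c\operatorname{csch}(\kappa|\xi|+\beta),\qquad\alpha,\beta>0.$$
They satisfy (3) with $P=\pm2c\operatorname{sech}\alpha\tanh\alpha$ and $P=\pm2c\operatorname{csch}\beta\coth\beta$.

Beyond (3), Section 2 used only three properties of the profile:

- $\rho\asymp e^{-\kappa|\xi|}$ and $|\phi|+|\rho'|\lesssim\rho$;
- $-\rho'\asymp\rho$ on $\xi>0$ when $\nu>0$;
- $B\ne0$ when $\nu=0$.

The first is evident. The second holds because (7) becomes $-\rho'=|\phi|(c-2\phi^2)$ for $f=2\zeta^3$, and $-\rho'=|\phi|(c+2\phi^2)$ for $f=-2\zeta^3$. Only the former allows $\nu=0$, and there $B=6\int\phi\rho^3\ne0$.

**Theorem 2.** *Theorem 1 holds for these waves, with the convexity condition $\phi(0)^2<c/2$ when $f=2\zeta^3$. When $f=-2\zeta^3$, every one of them is convex.*

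The same check covers the peaked waves cut from the positive soliton of $f=\zeta^n$, for every integer $n\ge2$. The condition is then $\phi(0)^{n-1}<c$.

## 4. Peaked solitary waves of the BBM equation

Now let $c>1$ and $\kappa=\sqrt{1-1/c}<1$. The two kinds of waves are
$$\phi=3(c-1)\operatorname{sech}^2\Big(\frac\kappa2|\xi|+\alpha\Big),\qquad\phi=-3(c-1)\operatorname{csch}^2\Big(\frac\kappa2|\xi|+\beta\Big), \tag{19}$$
with $\alpha,\beta>0$. They satisfy $-c\phi''+(c-1)\phi-\frac12\phi^2=P\delta$, where $P=-2c\phi'(0^+)\ne0$. So they solve
$$\zeta_t-\zeta_{xxt}+\big[\zeta+\tfrac12\zeta^2+P\delta(x-ct)\big]_x=0, \tag{20}$$
and not the unforced equation. Define $\rho,\nu,M$ as before, and put
$$p=1+\phi,\qquad L=c(1-\partial_\xi^2)-p,\qquad G=(1-\partial_\xi^2)^{-1}.$$
The operator $G$ is convolution with $\frac12e^{-|\xi|}$. We have $L\rho=2c\nu\rho(0)\delta$, and $-c\rho'=|\phi|(c-1-\phi/2)$ on $\xi>0$. Thus convexity means $\phi(0)<2(c-1)$, and it again implies $-\rho'\asymp\rho$.

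**Energy and virial identities.** In the fixed frame the perturbation obeys $v_t=-\partial_xGN$, with $N=pv+\frac12v^2$. This is an ordinary differential equation in $H^1$, so it has a unique solution, which continues while its norm is bounded. For a bounded Lipschitz weight $\psi(\xi)$, the relation $v_{xt}=N-GN$ gives
$$\begin{aligned}\frac d{dt}\int\psi(v^2+v'^2)&=-Q_\psi+E_\psi,\\ Q_\psi&=\int\big[c\psi'(v^2+v'^2)+(\psi p)'v^2-2\psi'v\,G(pv)\big],\\ E_\psi&=\int\psi'\big[v\,G(v^2)-\tfrac13v^3\big].\end{aligned} \tag{21}$$
The energy $S=\frac c2\|v\|_{H^1}^2-\int(\frac12pv^2+\frac16v^3)$ is conserved, because the norm term and the integral both have derivative $-\frac c2\int p'v^2$.

In the moving frame, $(1-\partial_\xi^2)v_t=(Lv-\frac12v^2)'$ and $\langle Lv,v\rangle=c[D(v)+2\nu v(0)^2]$. The proofs of (13) for $\nu>0$ and of instability for $\nu\le0$ therefore carry over, now with $m_T'=(1-\partial_\xi^2)(v(T)-v_0)/T$.

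For nonnegative functions $b_1,b_2$, positivity of the kernel of $G$ gives
$$2\int b_1|v|\,G(b_2|v|)\le\int(b_1Gb_2+b_2Gb_1)\,v^2. \tag{22}$$
In particular, $|E_\psi|\lesssim\|v\|_\infty\int(\psi'+G\psi')v^2$ when $\psi'\ge0$. We also have $G\rho\lesssim\rho$, since $\kappa<1$. For $\Psi$ as in Section 2 and $2\sigma<\kappa$, the inequality $\Psi'-\Psi'''\ge(1-4\sigma^2)\Psi'$ gives $G\Psi'\le\Psi'/(1-4\sigma^2)$. Splitting $p=1+\phi$ in (21), we obtain
$$Q_\Psi\ge c_\sigma\int\Psi'(v^2+v'^2)-C\int\rho v^2,\qquad c_\sigma=c-\frac1{1-4\sigma^2}>0.$$
This replaces (18), and $c_\sigma\to c-1$ as $\sigma\to0$. Once (17) is known, the moving-centre argument gives convergence in $H^1(\xi>-\theta t)$ for $0<\theta<c-1$. It remains to prove (17).

**Waves of the second kind with $\phi(0)\ge-1$.** Take $\psi=\tanh\sigma\xi$ with $2\sigma<\kappa$. Here $0\le p\le1$ and $\psi p'\ge0$. So (22), with $b_1=\psi'$ and $b_2=p$, yields $Q_\psi\ge c_\sigma\int\psi'(v^2+v'^2)$. This absorbs $E_\psi$ for small data. Since $\psi'\gtrsim\rho$, (17) follows.

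**Convex waves of the first kind.** Keep $\eta=\rho+\epsilon|M|$. Until $\epsilon$ is fixed, all implied constants are uniform for small $\epsilon$. On $\xi>0$ put
$$K=M-\rho',\qquad k=K'=p\rho/c .$$
Then $K\asymp1$ and $k\asymp-k'\asymp\rho$, because $p\ge1$ and $p'=-\rho$. Also $\eta'<0$, $|\eta'|+|\eta''|\lesssim\rho\le\eta$, and $\eta-\eta''=k+\epsilon K\ge\eta/c$. Define the odd weight $\psi$ by
$$-\eta'\psi'+(\eta-\eta'')\psi=K\quad(\xi>0),\qquad\psi(0)=0. \tag{23}$$
Since $K>0$, we have $\psi\ge0$ on $\xi>0$. We claim that
$$\psi'\eta^2\gtrsim\rho,\qquad|\psi|\eta\lesssim1. \tag{24}$$

Set $A=-\eta'/\eta>0$, $Y_1=(1+\psi)\eta$ and $Y_2=\psi'\eta^2/\rho$. Equation (23) and its derivative give
$$AY_1'+\Big(1+A^2-\frac{\eta''}\eta\Big)Y_1=K+k+\epsilon K\gtrsim1,$$
$$AY_2'+\Big(1+2A^2+A\frac{\rho'}\rho-\frac{2\eta''}\eta\Big)Y_2=\frac\eta\rho\big[k-(k'+\epsilon k)\psi\big]\asymp Y_1 .$$
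The coefficients in parentheses are uniformly bounded, and $Y_1(0),Y_2(0)\ge\rho(0)$. Thus $Y_1$ is increasing wherever it is positive and sufficiently small, which forces $Y_1\gtrsim1$. The same reasoning then gives $Y_2\gtrsim1$. Finally, $\psi'>0$ and (23) give $\psi\eta\le cK$. This proves (24).

For each fixed $\epsilon$, the coefficient of $Y_2$ tends to $1$ at infinity and the right side is bounded. So $Y_2$ is bounded, and $\psi'\asymp\rho$ with constants depending on $\epsilon$.

Take $v=\eta w$ with compact support. In the nonlocal term of $Q_\psi$, whose kernel is positive, use $2w(\xi)w(y)\le w(\xi)^2+w(y)^2$. This gives
$$Q_\psi(v)\ge c\int\psi'\eta^2w'^2+\langle Z,\eta w^2\rangle, \tag{25}$$
where, as a distribution on $\mathbb R$,
$$Z=-c(\psi'\eta')'+[c\psi'+(\psi p)']\eta-\psi'G(p\eta)-p\,G(\psi'\eta).$$

Both nonlocal terms can be computed. First, $G(p\eta)=c\eta-GL\eta$. Second, by (23), the bounded continuous function $z=\rho-\psi\eta'$ satisfies $z'=M-\psi\eta$. Hence $z-z''=\psi'\eta$, that is, $G(\psi'\eta)=z$. Equation (23) also says that $\psi p\eta-c\psi'\eta'=c(M-\rho')-\psi L\eta$. Combining these facts,
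$$Z=(\psi p\eta-c\psi'\eta')'-p\rho+\psi'GL\eta=L\rho-(\psi L\eta)'+\psi'GL\eta .$$

Since $(LM)'=\rho M$ on $\xi>0$,
$$L\eta=2c(\nu-\epsilon)\rho(0)\,\delta+\epsilon\ell+\text{const},\qquad \ell(\xi)=-\int_{|\xi|}^\infty\rho M .$$
The constant cancels in $Z$, and $\psi\delta=0$. Therefore
$$Z=2c\nu\rho(0)\,\delta+c(\nu-\epsilon)\rho(0)\,\psi'e^{-|\xi|}+\epsilon\big[(\psi(G\ell-\ell))'-\psi\,G\ell'\big].$$
The middle term is nonnegative for $\epsilon<\nu$. The functions $\ell$, $G\ell$ and $G\ell'$ are $O(\rho)$. One integration by parts, together with (24), turns (25) into
$$Q_\psi(v)\ge C^{-1}\int\rho w'^2+2c\nu\,v(0)^2-C\epsilon\int\rho(w^2+w'^2),$$
with $C$ independent of $\epsilon$. For a small fixed $\epsilon$, (11) now gives (16). Since $\psi$ is bounded and $\psi'+G\psi'\lesssim\rho$, integrating (21) proves (17).

**Theorem 3.** *Consider a wave (19) under the flow of (20).*

*(a) If $\phi(0)<2(c-1)$, small $H^1$ perturbations are global and satisfy (13).*

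*(b) If $-1\le\phi(0)<2(c-1)$ and $0<\theta<c-1$, sufficiently small $H^1$ perturbations also satisfy (17), and $\|v(t)\|_{H^1(\xi>-\theta t)}\to0$ as $t\to\infty$.*

*(c) If $\phi(0)\ge2(c-1)$, the wave is unstable in the sense of Theorem 1(b).*

## 5. Peaked solitary waves of the Boussinesq equation

With depth $h$ and gravity $g$, the equation is
$$\zeta_{tt}-gh\Big(\zeta+\frac{3\zeta^2}{2h}+\frac{h^2}3\zeta_{xx}\Big)_{xx}=0. \tag{26}$$
The peaked profiles in [3] satisfy
$$-\frac{h^2}3\phi''+\Big(\frac{c^2}{gh}-1\Big)\phi-\frac3{2h}\phi^2=P\delta,\qquad P=-\frac23h^2\phi'(0^+)\ne0 .$$
They therefore leave the residual $ghP\,\delta''(x-ct)$ in (26). A locally bounded travelling wave of (26) satisfies the same profile equation with an affine right side, so it is smooth.

We make no stability claim for this model. Linearized about rest, a mode with large wavenumber $k$ grows at a rate proportional to $k^2$, so even the linear initial-value problem is ill-posed in Sobolev spaces.

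## 6. Conclusion and discussion

The peaked waves of [3] belong to forced equations. This explains why their amplitude appeared to be independent of their speed: the free parameter measures the force.

For the three one-way models, stability is decided by the sign of $|\phi|''$ at the corner. For KdV and BBM, a wave of elevation is stable exactly when it is lower than two thirds of the smooth soliton with the same speed. In particular, every nonzero force $P<2(c/3)^{3/2}$ in (5) carries exactly one stable wave of the form (2), and that wave is asymptotically stable.

Three questions remain open here. We have proved only Lyapunov stability for BBM depressions deeper than $-1$, where $p$ changes sign. We have not determined the final state of an unstable wave. Nor have we treated the interaction of waves carried by different forces.

## References

1. R. Camassa and D. D. Holm, Phys. Rev. Lett. 71 (1993), 1661–1664.
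2. A. Constantin and W. A. Strauss, Comm. Pure Appl. Math. 53 (2000), 603–610.
3. S. Liao, *Two kinds of peaked solitary waves of the KdV, BBM and Boussinesq equations*, arXiv:1203.3917.
4. T. R. Akylas, J. Fluid Mech. 141 (1984), 455–466.
5. J. W. Miles, J. Fluid Mech. 162 (1986), 489–499.
6. B. A. Malomed, Physica D 32 (1988), 393.
7. S. S. Shen, R. P. Manohar and L. Gong, *Stability of the lower cusped solitary waves*, Phys. Fluids 7 (1995).
8. R. Camassa and T. Y. Wu, *Stability of some stationary solutions for the forced KdV equation*, Physica D 51 (1991), 295–307.
9. F. Chardard, F. Dias, H. Y. Nguyen and J.-M. Vanden-Broeck, J. Eng. Math. 70 (2011), 175–189.
10. J. Angulo Pava and M. Cavalcante, arXiv:2006.12571 and arXiv:2402.01561.
11. Y. Martel and F. Merle, Arch. Ration. Mech. Anal. 157 (2001), 219–254; Nonlinearity 18 (2005), 55–80.
12. K. El Dika, Discrete Contin. Dyn. Syst. 13 (2005), 583–622.
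13. Y. Martel, SIAM J. Math. Anal. 38 (2006), 759–781.
14. S. Cuccagna, D. Del Santo and M. Maeda, arXiv:2610.41549.
15. F. Alegría and C. Maulén, arXiv:2612.23493.
16. J. L. Bona, P. E. Souganidis and W. A. Strauss, Proc. Roy. Soc. London A 411 (1987), 395–412.
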